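# Rounding of phase transitions for the Anderson stochastic quantization equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $P(\Phi)_2$ model and its stochastic quantization equation on the whole plane, with the Laplacian replaced by the Anderson Hamiltonian. We prove that an arbitrarily weak white noise potential rules out phase coexistence for every defocusing polynomial that is not even, with no condition on the size of its coefficients. Almost surely, there is exactly one Gibbs measure. The equation has exactly one solution defined for all times, and this solution attracts all others, uniformly in their initial and boundary data. Uniqueness fails without the potential. The proof combines a continuum Aizenman–Wehr argument with a rigidity theorem for the Wick square.

## 1. Introduction

### 1.1. Phases in a singular random environment

Let $\xi$ be a white noise on $\mathbb R^2$ and $\zeta$ an independent space-time white noise. We study the equation
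$$
\partial_tu+\mathcal Hu+F'(u)=\sqrt2\,\zeta,\qquad \mathcal H=-\Delta+\sigma\xi,\qquad x\in\mathbb R^2, \tag{1.1}
$$
where
$$
F(u)=\sum_{k=0}^{2m}a_ku^k,\qquad m\ge2,\quad a_{2m}>0,
$$
together with the formal Gibbs measure $\exp\big(-\int\frac12u\mathcal Hu+F(u)\big)\,du$. Both $\mathcal H$ and the powers of $u$ are renormalized.

For $\sigma=0$, strong solutions go back to Da Prato and Debussche [DPD] on the torus and to Mourrat and Weber [MW] on the plane. On the torus the dynamics is ergodic and synchronizes [TW, GeT]. On the plane the model has phase transitions [GJS], and phases may coexist without any symmetry [I]. Uniqueness results therefore restrict the parameters. For instance, Bauerschmidt, Dagallier and Weber [BDW] prove uniqueness of the invariant measure for the even quartic model above its critical temperature.

For $\sigma\neq0$, the operator $\mathcal H$ was constructed on the torus in [AC]. Eulry, Mouzard and Robert [EMR] built the Gibbs measure and an invariant dynamics on compact surfaces; see [BDVZ] for the wave equation. They left open the ergodicity of the dynamics, and suggested studying the randomness of $\xi$ instead of freezing it [EMR, Remarks 1.4 and 1.5]. Eulry and Mouzard [EM] then proved ergodicity for the quartic model on the torus. In all these results the model behaves as it does for $\sigma=0$.

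On the plane, $\mathcal H$ is unbounded below, so there is no Anderson free field to perturb. We know of no published construction of the Gibbs measure in this setting. We show that here the potential changes the phase diagram, and that its randomness is what makes the dynamics ergodic.

### 1.2. Main results and sketch of the proof

Fix a smooth, compactly supported, even mollifier $j_\varepsilon$, and write $u_\varepsilon=j_\varepsilon*u$. Let $H_k(\cdot,c)$ be the Hermite polynomial with variance $c$. We use the deterministic counterterm
$$
u^{\diamond k}=\lim_{\varepsilon\to0}H_k(u_\varepsilon,c_\varepsilon),\qquad c_\varepsilon=-\frac1{2\pi}\iint j_\varepsilon(x)j_\varepsilon(y)\log|x-y|\,dx\,dy .
$$
Set $\Lambda_L=(-L,L)^2$. Gibbs measures are defined by the Dobrushin–Lanford–Ruelle equations (Definition 2.3), and $\gamma_\Lambda(\cdot\mid\psi)$ is the measure in $\Lambda$ with boundary condition $\psi$. Solutions are understood locally, in the Da Prato–Debussche sense (Section 3). Neither notion involves a growth condition at infinity.

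**Theorem 1.1.** *Let $\sigma\neq0$, and suppose that $F$ is not even. For almost every $\xi$ there is exactly one Gibbs measure $\mu_\xi$. Moreover, for every bounded measurable local observable $O$,*
$$
\lim_{n\to\infty}\ \operatorname*{ess\,sup}_\psi\ \big|\gamma_{\Lambda_n}(O\mid\psi)-\mu_\xi[O]\big|=0 .
$$

The next result is a "one force, one solution" principle in infinite volume.

**Theorem 1.2.** *Under the same assumptions, (1.1) almost surely has exactly one solution $u^*$ on $\mathbb R\times\mathbb R^2$. Given $\xi$, it is stationary and adapted to $\zeta$, and $u^*(t)$ has law $\mu_\xi$. For every $t\in\mathbb R$, every square $D$ and every $\delta>0$, almost surely,*
$$
\lim_{n\to\infty}\ \sup\Big\{\|u(t)-u^*(t)\|_{H^{-\delta}(D)}:\ u\text{ solves (1.1) on }(t-n,t]\times\Lambda_n\Big\}=0. \tag{1.2}
$$
*In particular, every solution on $(0,\infty)\times\mathbb R^2$ satisfies $u(t)-u^*(t)\to0$ in probability as $t\to\infty$. Hence $\mu_\xi$ is the only invariant measure.*

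**Corollary 1.3** (no first-order transition)**.** *Under the same assumptions, the following holds for almost every $\xi$. If $F_n\to F$ are polynomials of degree $2m$ and $\mu_n$ is a Gibbs measure for $F_n$, then $\mu_n[O]\to\mu_\xi[O]$ for every bounded measurable local $O$.*

The rounding of transitions by disorder was predicted in [IM, IW] and proved for lattice systems by Aizenman and Wehr [AW]. Their theorem concerns the observable to which the disorder is coupled. Dario, Harel and Peled [DHP] showed, for bounded lattice interactions, that all translation-covariant states give this observable the same thermal mean. For a ferromagnet in a random external field, the observable is the spin itself, and uniqueness follows by monotonicity.

In (1.1), however, the disorder is coupled to $u^{\diamond2}$. This observable is not monotone and does not see the sign of $u$. Equality of its means does not by itself identify two states. We proceed in three steps.

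1. **Extreme states.** Local energy estimates give a maximal and a minimal state $\mu^\pm_\xi$. As in [FS], we approximate them using a strong external field far away. This shows that they transform correctly under local changes of $\xi$.

2. **Averaging over the environment.** The effect of a change of $\xi$ in $\Lambda_L$ on the free energy difference between $\mu^+$ and $\mu^-$ is $O(L)$. But one can add $tL$ copies of any bump at random positions in $\Lambda_L$, at a cost depending only on $t$ and the bump. Letting $t\to\infty$, we find that the *whole law* of $u^{\diamond2}$ is the same under $\mu^+_\xi$ and $\mu^-_\xi$.

3. **Rigidity.** If two Gibbs measures give the same law to $u^{\diamond2}$, they agree on products of renormalized fields $\cosh(z_iu(x_i))$. For large $z_i$ and nearby points, the terms in which all signs agree dominate such a product. Analytic continuation in $z$ then shows that all even correlation functions agree to infinite order on the diagonal. The Dyson–Schwinger equation and the odd part of $F$ transfer this to the one-point function.

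The second step develops the idea of [AW]; see also [ANSW] for related free energy fluctuations in spin glasses. The third step is the main new ingredient.

**Remark 1.4.** The assumption $\sigma\ne0$ is necessary. If $F_0$ is an even quartic polynomial in the two-phase region of [GJS], then $F(u)=F_0(u-1)$ is not even and has two phases when $\sigma=0$.

**Remark 1.5.** For even $F$, our construction gives states $\mu^\pm_\xi$ that are mirror images. The proofs show that uniqueness holds exactly when their magnetization vanishes. Thus, for any $F$, non-uniqueness requires spontaneous breaking of the exact symmetry $u\mapsto-u$. We do not study when this occurs. Nor do we obtain a rate in (1.2).

**Plan of the paper.** Section 2 introduces the stochastic objects and the Gibbs measures. Section 3 contains the solution theory and constructs $\mu^\pm$. Section 4 treats the average over $\xi$. Section 5 proves rigidity and the main results. Section 6 proves the required properties of $\mathcal H$, and Appendix A collects the analytic tools.

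## 2. Construction of the stochastic objects

A *box* is a square $x+\Lambda_L$ with $x\in\mathbb Z^2$ and $L\in\mathbb N^*$. An observable is *local* if it depends only on the restriction of the field to a bounded open set. We write $\mathcal C^\alpha=B^\alpha_{\infty,\infty}$ and $\mathcal C^{0-}=\bigcap_{\alpha<0}\mathcal C^\alpha_{\rm loc}$. Unless stated otherwise, $\xi$ is fixed.

### 2.1. The reference field and its Wick powers

We make $\mathcal H$ positive by adding a local random mass $q$, which is then subtracted from the interaction. The following proposition is proved in Section 6.

**Proposition 2.1.** *There are random functions $\rho>0$, $c$, $q$ and a random vector field $b$ with the following properties.*

*(i) They depend on $\xi$ in a translation-covariant way and with finite range. For every $\alpha<1$, the local $\mathcal C^\alpha$ norms of $\rho^{\pm1},b,c,q$ have all moments.*

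*(ii) The quadratic form of $\mathcal H+q$ is given by*
$$
\langle(\mathcal H+q)\rho v,\rho w\rangle=a(v,w):=\int\rho^2\nabla v\cdot\nabla w+b\cdot\nabla(vw)+cvw,
$$
*and $a(v,v)\ge\int\rho^2(\frac12|\nabla v|^2+v^2)$.*

*(iii) Write $Av=a(v,\cdot)$. The kernel $G$ of $A^{-1}$, defined on the $a$-completion of $C_c^\infty$, satisfies*
$$
\rho(x)\rho(y)G(x,y)=-\frac1{2\pi}\log|x-y|+\Gamma(x,y). \tag{2.1}
$$
*For a universal $\alpha_0>0$, the local $\mathcal C^{\alpha_0}$ norms of $\Gamma$ are tame. Also $G(\cdot,y)\in W^{1,3/2}_{\rm loc}$, locally uniformly in $y$.*

*(iv) For $h\in C_c^\infty$, replacing $\xi$ by $\xi+h$ multiplies $\rho$ by a smooth function and adds $\sigma\int hu^2$ to the form of $\mathcal H$.*

Here a constant attached to a bounded region is called *tame* if it is bounded by a deterministic polynomial in the $\mathcal C^{1/2}$ norms of $\rho^{\pm1},b,c,q$ on a fixed neighbourhood of that region. Tame constants $C_x$ attached to the translates of one region have moments in $\xi$ bounded uniformly in $x$.

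We mostly work with $\psi=u/\rho$, and use the same symbol for the laws of $u$ and $\psi$. Let $\mathcal G$ be the centred Gaussian law with covariance $G$, and put
$$
:\!\psi^k\!:\ =\lim_{\varepsilon=2^{-n}\to0}H_k\big(\psi_\varepsilon,\mathcal G[\psi_\varepsilon^2]\big).
$$
By (2.1), the usual Wiener chaos computation applies; see [EMR, Proposition 2.4]. For every $\alpha>0$, every square $D$ and every $r\ge2$, it gives
$$
\big\|:\!\psi^k\!:-H_k(\psi_\varepsilon,\mathcal G[\psi_\varepsilon^2])\big\|_{L^r(\mathcal G;\,\mathcal C^{-\alpha}(D))}\le Cr^{k/2}\varepsilon^{\theta}, \tag{2.2}
$$
with $\theta>0$ and $C$ tame. In particular, the local norms of the Wick powers have tame moments.

Call $\psi$ *regular* if all these limits exist in $\mathcal C^{0-}$. By Appendix A, if $\psi$ is regular and $v\in H^1_{\rm loc}$, then $\psi+v$ is regular and
$$
:\!(\psi+v)^k\!:\ =\sum_j\binom kj:\!\psi^j\!:v^{k-j}. \tag{2.3}
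$$

By (2.1) and Wick reordering,
$$
u^{\diamond k}=\sum_j\frac{k!}{2^jj!(k-2j)!}\,\Gamma(x,x)^j\rho^{k-2j}:\!\psi^{k-2j}\!:.
$$
Up to an additive constant, the interaction in a box $\Lambda$ is therefore
$$
V_\Lambda=\Big\langle\sum_ka_ku^{\diamond k}-\tfrac12qu^{\diamond2},\mathbf 1_\Lambda\Big\rangle=\sum_{k=1}^{2m}\langle:\!\psi^k\!:,p_k\mathbf 1_\Lambda\rangle .
$$
The $p_k$ have tame $\mathcal C^{\alpha_0}$ norms, and $p_{2m}=a_{2m}\rho^{2m}$. Reordering preserves parity. So if $d$ is the largest odd index with $a_d\neq0$, then
$$
p_d=a_d\rho^d,\qquad p_k=0\quad\text{for odd }k>d. \tag{2.4}
$$

Fix
$$
\kappa=\frac1{4m^2},\qquad p=\frac4\kappa,\qquad s=\tfrac12\min(\alpha_0,1/p),\qquad \mathfrak B=B^s_{p,\infty}.
$$
A *perturbation* is a functional
$$
U(\psi)=\sum_{k=1}^{2m-1}\langle:\!\psi^k\!:,g_k\rangle+\psi(\ell),\qquad \|U\|:=\sum_k\|g_k\|_{\mathfrak B}+\|\ell\|_{\mathcal C^{-\kappa}}<\infty,
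$$
with compactly supported coefficients. For compactly supported $\ell\in H^{-1}$, the Gaussian variable $\psi(\ell)$ is defined as the limit of $\langle\psi,\ell_\varepsilon\rangle$ along a $\mathcal G$-almost surely convergent subsequence. It satisfies $(\psi+v)(\ell)=\psi(\ell)+\langle v,\ell\rangle$ for $v\in H^1_{\rm loc}$.

**Lemma 2.2.** *Let $U$ be a perturbation supported in $\overline\Lambda$. For all $R,r<\infty$,*
$$
\sup_{\|v\|_{H^1(\Lambda)}\le R}\Big(e^{-(V_\Lambda+U)(\psi+v)}+|(V_\Lambda+U)(\psi+v)|\Big)\in L^r(\mathcal G).
$$
*The supremum may also run over a compact set of polynomials $F$ with $a_{2m}>0$.*

*Proof.* This is Nelson's argument. The term involving $\ell$ is Gaussian up to a bounded error, so we discard it. Expand the rest by (2.3). By (A.1)–(A.3), the supremum of its absolute value has all moments.

Now replace each $:\!\psi^j\!:$ by its approximation at scale $\varepsilon$. The result is an integral of Hermite polynomials in $\psi_\varepsilon+v$. By Young's inequality it is at least $-C|\log\varepsilon|^m$, uniformly in $v$. By (2.2) and (A.1)–(A.3), the supremum of the error has $L^r$ norm at most $Cr^m\varepsilon^\theta$.

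Optimizing in $r$, the infimum of the interaction is below $-C|\log\varepsilon|^m-1$ with probability at most $C\exp(-c\varepsilon^{-\theta/m})$. This gives all exponential moments. $\square$

### 2.2. Gibbs measures

Let $\Lambda$ be a box. Let $(e_j,\lambda_j)$ be the eigenpairs of $a$ on $H^1_0(\Lambda)$, with the $e_j$ orthonormal in $L^2(\rho^2dx)$. Define
$$
\psi^\Lambda=\sum_j\lambda_j^{-1}\psi(Ae_j)\,e_j,\qquad \eta=\eta^\Lambda(\psi)=\psi-\psi^\Lambda .
$$
Under $\mathcal G$ these two fields are independent. The coordinates of $\psi^\Lambda$ are independent Gaussians of variance $\lambda_j^{-1}$. We write $X^\Lambda$ for an independent copy of $\psi^\Lambda$.

Inside $\Lambda$, the field $\eta$ is an $H^1_{\rm loc}$ function with $A\eta=0$ (Lemma 6.1). Adding $v\in H^1_{\rm loc}$ to $\psi$ adds $v-\Pi v$ to $\eta$, where $\Pi$ is the $a$-orthogonal projection onto $H_0^1(\Lambda)$.

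For $U$ supported in $\overline\Lambda$, set
$$
\gamma^U_\Lambda(O\mid\psi)=\frac{\mathbb E\big[(Oe^{-V_\Lambda-U})(\eta+X^\Lambda)\big]}{Z^U(\psi)},\qquad Z^U(\psi)=\mathbb E\,e^{-(V_\Lambda+U)(\eta+X^\Lambda)},
$$
and let $\gamma_\Lambda=\gamma_\Lambda^0$.

We only use *good* boundary conditions. This means that $\eta$ has the properties above, that $\eta+X^\Lambda$ is almost surely regular with $U$ defined on it, and that its local Wick norms and the suprema of Lemma 2.2 have all moments in $X^\Lambda$. By Fubini's theorem, $\mathcal G$-almost every $\psi$ is good. Goodness is preserved by $H^1_{\rm loc}$ shifts.

**Definition 2.3.** A probability measure $\mu$ on $\mathcal D'(\mathbb R^2)$ is *Gibbs in $\Lambda$* if it is locally absolutely continuous with respect to $\mathcal G$ and $\mu[O]=\mu[\gamma_\Lambda(O\mid\cdot)]$ for all bounded local $O$. It is a *Gibbs measure* if it is Gibbs in every box.

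This follows [GRS]. A measure that is Gibbs in $\Lambda'$ is Gibbs in every box $\Lambda\subset\Lambda'$. Indeed, $\eta^{\Lambda'}$ and $V_{\Lambda'}-V_\Lambda$ are invariant under $H_0^1(\Lambda)$ shifts, so they are almost surely functions of $\eta^\Lambda$.

Let $\Sigma_n=\Lambda_{n+3}\setminus\overline{\Lambda_n}$. For $J\in\mathbb R$, the probability measure
$$
d\mu_{n,J}\propto\exp\big(-V_{\Lambda_{n+3}}+J\langle\psi,\mathbf 1_{\Sigma_n}\rangle\big)\,d\mathcal G
$$
is Gibbs in $\Lambda_n$. For $h\in C_c^\infty$, set
$$
U_h=\frac\sigma2\langle u^{\diamond2},h\rangle .
$$
This is a perturbation up to a tame additive constant.

**Lemma 2.4.** *Fix $h\in C_c^\infty$. For almost every $\xi$, all large $n$ and all $J$, we have $d\mu_{n,J}^{\xi+h}\propto e^{-U_h}d\mu^\xi_{n,J}$ as laws of $u$.*

*Proof.* Use primes for the objects attached to $\xi+h$. The forms of $\mathcal H'+q'$ and $\mathcal H+q$ both dominate $\int u^2$. They differ by $\int gu^2$, where $g=\sigma h+q'-q$ is Hölder continuous and compactly supported.

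Since $G$ is locally square integrable, this is a Hilbert–Schmidt change of the Cameron–Martin norm. The formula for the density between equivalent Gaussian measures gives
$$
d\mathcal G'\propto e^{-\frac12\langle u^{\diamond2},g\rangle}d\mathcal G .
$$
For large $n$, the term $q'-q$ cancels against the change in $V_{\Lambda_{n+3}}$. The source is unchanged, because $\rho'=\rho$ near $\Sigma_n$. $\square$

## 3. Solution theory

In the variable $\psi$, equation (1.1) reads
$$
\rho^2\partial_t\psi+A\psi+\sum_kkp_k:\!\psi^{k-1}\!:\ =\sqrt2\,\rho\zeta .
$$
Let $\mathbf A\ge1$ be the self-adjoint operator associated with $a$ on $L^2(\rho^2dx)$, and let
$$
X(t)=\sqrt2\int_{-\infty}^te^{-(t-r)\mathbf A}\rho^{-1}\zeta(dr). \tag{3.1}
$$
This is a stationary process with marginal $\mathcal G$. Define $X^\Lambda(t)$ in the same way, with Dirichlet conditions in $\Lambda$.

The remainder $v=\psi-X$ should solve
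$$
\rho^2\partial_tv+Av+2mp_{2m}v^{2m-1}+\sum_{i=0}^{2m-2}Y_iv^i=\mathfrak f,\qquad Y_i=\sum_{k>i}k\binom{k-1}ip_k:\!X^{k-1-i}\!:, \tag{3.2}
$$
with $\mathfrak f=0$. We also allow a bounded *forcing* $\mathfrak f$. Adding a perturbation to the interaction replaces $p_k$ by $p_k+g_k$ and adds $\ell$ to $Y_0$. By (A.3), the $Y_i$ are locally in $L^r_t\mathcal C^{-\kappa}$ for all $r<\infty$.

A *solution* of (3.2) on a cylinder is a distributional solution that belongs to
$$
C_tL^2\cap L^2_tH^1\cap L^{2m}_{t,x}
$$
on each compact subcylinder. When $\mathfrak f=0$, we call $\psi=X+v$, or $u=\rho\psi$, a solution of (1.1). The tests performed below are justified in Appendix A.

### 3.1. Deterministic local estimates

Let $D'\Subset D$ be concentric squares, let $t_0<t_1<t_2$, and put $Q=(t_0,t_2]\times D$ and $Q'=(t_1,t_2]\times D'$. Write
$$
e(v;D)=1+\int_D\big(|\nabla v|^2+v^{2m}\big),\qquad \mathcal E(v;Q)=\sup_t\|v(t)\|_{L^2(D)}^2+\int_{t_0}^{t_2}e(v(t);D)\,dt,
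$$
and $\|Y\|_Q=\sum_i\|Y_i\|_{L^{4m}_t\mathcal C^{-\kappa}(D)}$.

The first estimate below is a local form of the energy method of [MW]. Like the bounds of [MoW], it is independent of the data on the parabolic boundary.

**Lemma 3.1.**

*(i) Every unforced solution on $Q$ satisfies $\mathcal E(v;Q')\le C(1+\|Y\|_Q)^{4m}$, with $C$ tame.*

*(ii) Suppose that $D,D',\Lambda$ are boxes and $k\in H^1(\Lambda)$. Let $v$ be an unforced solution on $(t_0,t_2]\times\Lambda$, of finite energy away from $t=t_0$, with $v(t)-k\in H_0^1(\Lambda)$. Then the bound in (i) holds on $(t_1,t_2]\times(D'\cap\Lambda)$, after adding $Ce(k;D\cap\Lambda)$ to its right-hand side.*

*(iii) There is $M<\infty$, depending only on $Q,Q',\xi$ and $\|Y\|_Q$, with the following property. If $v$ is an unforced solution on $Q$ and $v'$ is a solution with forcing $\mathfrak f\ge M$, then $v'\ge v$ on $Q'$. If instead $\mathfrak f\le-M$, then $v'\le v$ on $Q'$.*

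*(iv) Let $v,v'$ be finite-energy solutions on $[t_0,t_2]\times\Lambda$, with forcings $0$ and $\mathfrak f\ge0$. If $(v-v')_+$ vanishes at time $t_0$ and belongs to $L^2_tH_0^1(\Lambda)$, then $v\le v'$.*

*Proof.* **Parts (i) and (ii).** Take $k=0$ in (i). In (ii), intersect all spatial domains with $\Lambda$.

Let $Q_\theta$, $0\le\theta\le1$, interpolate linearly between $Q'$ and a slightly larger cylinder that stays away from the parabolic boundary of $Q$. For $\theta<\theta'$, choose a cutoff $\chi$ equal to $1$ on $Q_\theta$ and vanishing near the parabolic boundary of $Q_{\theta'}$. Its derivatives can be taken of size $O((\theta'-\theta)^{-1})$.

Test (3.2) with $\chi^2(v-k)$, and use $v^{2m-1}(v-k)\ge cv^{2m}-Ck^{2m}$. This gives
$$
\mathcal E(v;Q_\theta)\le Ce(k;D)+\frac C{(\theta'-\theta)^2}\iint_{Q_{\theta'}}(v^2+k^2)+C\sum_i\int|\langle Y_i,\chi^2v^i(v-k)\rangle|\,dt .
$$
Each product in the last sum has degree at most $2m-1$. By (A.4) and Hölder's inequality, the last two terms are at most
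$$
C(\theta'-\theta)^{-2}(1+\|Y\|_Q)\big(\mathcal E(v;Q_{\theta'})+e(k;D)\big)^{1-\frac1{4m}} .
$$
Young's inequality and the iteration principle (A.5) conclude.

**Part (iv).** Put $\delta=(v-v')_+$. Where $\delta>0$, we have
$$
v^{2m-1}-(v')^{2m-1}\ge c(|v|+\delta)^{2m-2}\delta,\qquad v^i-(v')^i=\pi_i(v,\delta)\,\delta, \tag{3.3}
$$
with $\pi_i$ a polynomial of degree at most $2m-3$.

Test the difference of the equations with $\chi^2\delta$, for a cutoff $\chi$, and set $w=\chi\delta$. We have
$$
a(\delta,\chi^2\delta)=a(w,w)-\int\rho^2|\nabla\chi|^2\delta^2 .
$$
Let
$$
I=\int(1+|v|+\delta)^{2m-2}w^2,\qquad N(t)=1+\|v\|_{H^1}+\|\delta\|_{H^1},
$$
where the norms are taken on a square containing the spatial support of $\chi$. Hölder's inequality and (A.2) give
$$
\|\pi_iw^2\|_{L^1}\le CI^{\frac{2m-3}{2m-2}}\|w\|_{L^2}^{\frac2{2m-2}},\qquad \|\pi_iw^2\|_{W^{1,1}}\le CN^{2m}\|w\|^2_{H^1}.
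$$
Set $\tau=(1-\kappa)/(2m-2)$, so that $\tau\ge1/(2m)$. By (A.1),
$$
|\langle Y_i,\pi_iw^2\rangle|\le C\|Y_i\|_{\mathcal C^{-\kappa}}N^{2m\kappa}\big(I+\|w\|_{H^1}^2\big)^{1-\tau}\|w\|_{L^2}^{2\tau}.
$$
Since $4m^2\kappa=1$, Young's inequality yields
$$
\frac d{dt}\|\rho w\|_{L^2}^2+c\|w\|_{H^1}^2+2\int\mathfrak f\chi^2\delta\le B(t)\|w\|_{L^2}^2+C\int(|\nabla\chi|^2+|\partial_t\chi|)\delta^2. \tag{3.4}
$$
Here $B=C(1+\sum_i\|Y_i\|_{\mathcal C^{-\kappa}})^{2m}N$ is integrable in time. In (iv) we may take $\chi=1$ and apply Gronwall's lemma.

**Part (iii).** By symmetry, assume $\mathfrak f\ge M$. Fix an intermediate cylinder $Q''$ between $Q'$ and $Q$.

Repeat the proof of (i) for the difference equation tested with $\chi^2\delta$. The forcing has a favourable sign, and (3.3) supplies the term $\delta^{2m}$. The other products have degree at most $2m-1$ in $(v,\delta)$, and $v$ is controlled by (i). Thus $\mathcal E(\delta;Q'')$ is bounded independently of $M,v,v'$. So is $\int B\,dt$ on $Q''$.

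Now take cylinders $Q_n$ decreasing from $Q''$ to $Q'$, with gaps of order $2^{-n}$. Let $y_n=\iint_{Q_n}\delta^2$, and apply (3.4) with a cutoff between $Q_{n+1}$ and $Q_n$. Gronwall's lemma and the inequality $\|w\|_{L^4}^4\le C\|w\|_{L^2}^2\|w\|_{H^1}^2$ give
$$
M\iint_{Q_{n+1}}\delta\le C4^ny_n,\qquad \iint_{Q_{n+1}}\delta^4\le C(4^ny_n)^2 .
$$
By interpolation,
$$
y_{n+1}\le CM^{-2/3}(4^ny_n)^{4/3}.
$$
Since $y_0$ is bounded independently of $M$, we get $y_n\to0$ when $M$ is large. $\square$

### 3.2. Dynamics in a box and measure invariance

**Proposition 3.2.** *Let $U$ be supported in $\overline\Lambda$, let $\psi$ be good, and put $\eta=\eta^\Lambda(\psi)$. There is a process $(\Psi(t))_{t\ge0}$, with $\Psi(0)$ independent of $\zeta$, such that:*

*(a) $\Psi(t)$ has law $\gamma_\Lambda^U(\cdot\mid\psi)$ for every $t$.*

*(b) $w=\Psi-\eta-X^\Lambda$ has zero boundary values and finite energy on compact subintervals of $(0,\infty)$. It solves (3.2), with coefficients built from $V_\Lambda+U$ and $\eta+X^\Lambda$.*

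*(c) $\Psi-X$ solves (3.2) on $(0,\infty)\times\Lambda$, with coefficients built from $V_\Lambda+U$ and $X$.*

*Proof.* Let $\varphi$ be a Dirichlet Gaussian field independent of $\zeta$. Let $\widetilde X$ be the Dirichlet Ornstein–Uhlenbeck process driven by $\zeta$ and started from $\varphi$. Let $\widetilde X_n(t)$ have the first $n$ coordinates of $\widetilde X(t)$ and the remaining coordinates of $\varphi$.

All the $\widetilde X_n(t)$ have the same law, and they converge to $\widetilde X(t)$ coordinatewise. By Lusin's theorem, any fixed measurable function of them converges in probability. Hence the coefficients $Y^{(n)}$ built from $\eta+\widetilde X_n$ converge to those built from $\eta+\widetilde X$ in $L^{4m}(\Omega\times[0,T];\mathcal C^{-\kappa})$. Along a subsequence, they converge almost surely in $L^{4m}_t\mathcal C^{-\kappa}$.

Let $v_n$ solve the Galerkin projection of (3.2) on $e_1,\dots,e_n$, with coefficients $Y^{(n)}$ and $v_n(0)=0$. Testing with $v_n$ and using (A.4) bounds its energy uniformly in $n$. The equation also gives equicontinuity of each coordinate.

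A subsequence therefore converges strongly in $L^2_{t,x}$, and weakly in $L^2$ at each time. By (A.1) and interpolation, the limit $v$ solves the Dirichlet problem. This solution is unique by Lemma 3.1(iv), so the last extraction was unnecessary. Put $\Psi=\eta+\widetilde X+v$.

Now reweight the law of $\varphi$ by the normalized density $e^{-(V_\Lambda+U)(\eta+\varphi)}$. This does not change the law of $\zeta$. Given the other coordinates, the first $n$ coordinates of $\widetilde X_n+v_n$ form a non-explosive finite-dimensional Langevin diffusion, started from its Gibbs law. Thus $\eta+\widetilde X_n(t)+v_n(t)$ has law $\gamma^U_\Lambda(\cdot\mid\psi)$. Passing to the limit gives (a).

For $t>0$, the difference $\widetilde X-X^\Lambda$ is continuous in $H_0^1(\Lambda)$ and solves the homogeneous linear equation. So (2.3) gives (b). Part (c) follows in the same way from Lemma 6.1. $\square$

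**Corollary 3.3.**

*(i) Let $\mu$ be a mixture of measures $\gamma^U_\Lambda(\cdot\mid\psi)$. There is a coupling $(X,X+v)$ of $\mathcal G$ and $\mu$ such that*
$$
\mathbb E\,e(v;x+\Lambda_1)\le C_x\qquad\text{whenever }x+\Lambda_2\subset\Lambda .
$$
*The constant is a tame constant times a polynomial in $\|U\|$. It does not depend on $U$ if the coefficients of $U$ vanish on $x+\Lambda_2$.*

*(ii) Let $\mu$ be a mixture of measures $\gamma_\Lambda(\cdot\mid\psi)$. Let $U$ be supported in a fixed compact subset of $\Lambda$, at distance at least $3$ from $\partial\Lambda$. Then*
$$
|\log\mu[e^{-U}]|\le C(1+\|U\|)^{r_0},\qquad \|U\|_{L^r(\mu)}\le C_r\|U\|\quad(r<\infty).
$$
*Here $r_0$ depends only on $m$, the constant $C$ is tame, and the constants do not depend on $\Lambda$ or $\mu$.*

*Proof.* For (i), evaluate $(X,\Psi)$ at an independent uniform time in $[1,2]$, and apply Lemma 3.1(i).

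For (ii), we estimate under the tilted measure, as in [HS]. Jensen's inequality gives
$$
\log\gamma_\Lambda(e^{-U}\mid\psi)\le-\gamma^U_\Lambda(U\mid\psi).
$$
Write the right-hand side as $-\mathbb E\,U(X+v)$, expand it by (2.3), and apply (A.1)–(A.3) and (i). The resulting bound is uniform in $\psi$, so it passes to mixtures.

The lower bound follows from $\mu[e^{-U}]\mu[e^U]\ge1$. The moment bound follows by applying the exponential bound to $\pm U/\|U\|$. $\square$

**Lemma 3.4.** *Suppose that $\mu_n$ is Gibbs in $\Lambda_n$. A subsequence converges on all bounded measurable local observables, and its limit $\mu$ is a Gibbs measure. Along it, $\mu_n[e^{-U}]\to\mu[e^{-U}]$ for every perturbation $U$.*

*Proof.* Let $E$ be an event depending on a fixed box $D$, and fix a box $\Lambda\Supset D$. For large $n$, Corollary 3.3(i) gives
$$
\mu_n(E)=\mathbb E\,\gamma_\Lambda(E\mid X+v),\qquad \mathbb E\|v\|^2_{H^1(\Lambda)}\le C .
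$$
On $D$, the function $v-\Pi v$ agrees with an element of $H_0^1(\Lambda)$ of norm at most $C\|v\|_{H^1(\Lambda)}$. Apply Cauchy–Schwarz, Lemma 2.2 and the Cameron–Martin formula. On $\{\|v\|_{H^1(\Lambda)}\le R\}$, this yields
$$
\gamma_\Lambda(E\mid X+v)\le C_R(X)\,\mathcal G\big(E\mid\eta^\Lambda(X)\big)^{1/4},
$$
where $C_R(X)<\infty$ almost surely. Hence $\mu_n(E)\to0$ as $\mathcal G(E)\to0$, uniformly in large $n$.

The local densities are therefore uniformly integrable. The Dunford–Pettis theorem and a diagonal extraction give the limit. The Gibbs equations pass to the limit because $\gamma_\Lambda(O\mid\cdot)$ is bounded and local. The last assertion follows from Corollary 3.3(ii) applied to $2U$. $\square$

### 3.3. The extreme states

Fix a countable family $\mathcal T$ of nonnegative test functions, invariant under $\mathbb Z^2$ and with dense linear span. For $f\in\mathcal T$ and large $n$, define
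$$
S_n^+(t,f)=\sup\big\{\langle\psi(t),f\rangle:\ \psi\text{ is a solution on }(t-n,t]\times\Lambda_n\big\}.
$$
Define $S_n^-$ with an infimum. The set of solutions is nonempty by Proposition 3.2. The variables $S_n^\pm$ are universally measurable, since they are extrema over the sections of a Borel set.

By Lemma 3.1(i), they converge monotonically to finite limits $S^-(t,f)\le S^+(t,f)$. These limits do not depend on the exhausting cylinders. They are therefore covariant under time shifts and under translations by $\mathbb Z^2$.

**Proposition 3.5.** *There are Gibbs measures $\mu_\xi^\pm$ under which $(\langle\psi,f\rangle)_{f\in\mathcal T}$ has the law of $(S^\pm(0,f))_{f\in\mathcal T}$. They are measurable in $\xi$ and covariant under $\mathbb Z^2$. For each $h\in C_c^\infty$, almost surely,*
$$
d\mu^\pm_{\xi+h}\propto e^{-U_h}\,d\mu_\xi^\pm \tag{3.5}
$$
*as laws of $u$.*

*Proof.* We treat the plus sign. Fix $n$, and put $\Lambda=\Lambda_{n+3}$. For $J\ge0$, let $\Psi_J$ be the process of Proposition 3.2, with boundary condition sampled so that $\Psi_J(t)$ has law $\mu_{n,J}$. It is a solution with forcing $J\mathbf 1_{\Sigma_n}$.

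Let $\Psi_J^0$ be the unforced solution with the same initial and boundary data. Lemma 3.1(iv) gives $\Psi_J^0\le\Psi_J$.

Fix $T>1$. Let $\psi$ be any solution, on a cylinder containing $[0,T]\times\overline\Lambda$, with forcing $-M\mathbf 1_{(0,1)\times\Lambda}$. We apply Lemma 3.1(iii) twice.

* With $\Psi_J^0$ as the reference solution, we get $\psi(1)\le\Psi_J^0(1)\le\Psi_J(1)$ in $\Lambda_{n+2}$, provided $M\ge M_*$. The finite random threshold $M_*$ does not depend on $J$, $T$ or $\psi$.
* Next take $\psi$ as the reference solution, absorbing its forcing into $Y_0$. Cover $\partial\Lambda_{n+2}$ by small squares in $\Sigma_n$. We get $\psi\le\Psi_J$ near $\partial\Lambda_{n+2}$ at all times in $[1,T]$, provided $J\ge J_*(M,T)$. This threshold does not depend on $\psi$.

By Lemma 3.1(iv), it follows that $\psi(T)\le\Psi_J(T)$ in $\Lambda_{n+2}$.

By (2.3), these forced solutions are exactly the unforced solutions for the shifted noise $\zeta-2^{-1/2}M\rho^{-1}\mathbf 1_{(0,1)\times\Lambda}$. Let $R_M$ be the Cameron–Martin density of this shift. For $f$ supported in $\Lambda_n$, we have shown that
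$$
\mathbb E\big[R_M\arctan S^+(T,f)\big]\le\liminf_{J\to\infty}\mu_{n,J}\big[\arctan\langle\psi,f\rangle\big]+\pi\,\mathbb P(M_*>M).
$$
Time shifts of white noise are mixing. Letting $T\to\infty$ and then $M\to\infty$ gives
$$
\mathbb E\arctan S^+(0,f)\le\liminf_{J\to\infty}\mu_{n,J}\big[\arctan\langle\psi,f\rangle\big].
$$

Conversely, $\Psi_J$ is unforced in $\Lambda_n$, so $\langle\Psi_J(n),f\rangle\le S_n^+(n,f)$. The two inequalities imply
$$
\limsup_{J\to\infty}\mathbb E\big|\arctan\langle\Psi_J(n),f\rangle-\arctan S^+(n,f)\big|\le2\,\mathbb E\big[\arctan S_n^+(0,f)-\arctan S^+(0,f)\big].
$$
The right-hand side tends to zero as $n\to\infty$.

Thus, for every sequence $J_n$ growing fast enough, the finite-dimensional laws of $\mu_{n,J_n}$ converge to those of $S^+(0,\cdot)$. By Lemma 3.4, the limit is a Gibbs measure. Measurability and covariance are inherited from $S^+$.

Finally, choose $J_n$ large enough for both $\xi$ and $\xi+h$. Lemmas 2.4 and 3.4 give (3.5). $\square$

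## 4. Averaging over the environment

In this section $\mathbf E$ denotes expectation over $\xi$. For $h\in C_c^\infty$, define
$$
\mathcal F_h(\xi)=\log\mu^+_\xi[e^{-U_h}]-\log\mu^-_\xi[e^{-U_h}].
$$
By Corollary 3.3(ii), $\mathcal F_h$ is square integrable in $\xi$. By (3.5), almost surely,
$$
\mathcal F_{h+h'}(\xi)=\mathcal F_{h'}(\xi)+\mathcal F_h(\xi+h'). \tag{4.1}
$$

### 4.1. A surface bound

For bounded lattice interactions, the next estimate is immediate. Here boundary values are distributions. We compare them with Gaussian boundary values, from which they differ by a shift of finite energy.

**Proposition 4.1.** *There is $C<\infty$ such that $\mathbf E|\mathcal F_h|\le CL$ for every $L\in\mathbb N^*$ and every $h\in C_c^\infty(\Lambda_L)$.*

*Proof.* Put $\Lambda=\Lambda_{L+10}$, $\partial=\mathbb Z^2\cap\partial\Lambda$, and
$$
\Phi(\psi)=\log\gamma_\Lambda(e^{-U_h}\mid\psi)=\log Z^{U_h}(\psi)-\log Z^0(\psi).
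$$
The function $\Phi$ is bounded, by Corollary 3.3(ii). Below, the $C_x$ are tame constants independent of $h$ and $L$.

**Step 1: changing the boundary condition.** Let $k\in H^1$ be supported within distance $1$ of $\partial\Lambda$. We claim that
$$
|\Phi(\psi+k)-\Phi(\psi)|\le\sum_{x\in\partial}C_x\big(e(k;x+\Lambda_3)+N_x(\psi)\big),\qquad \mathcal G[N_x]\le C_x, \tag{4.2}
$$
where $N_x\ge0$ does not depend on $h$ or $k$.

Let $U$ be $0$ or $U_h$, so that $U(\varphi+k)=U(\varphi)$. Put $k_0=\Pi k$ and
$$
D(\varphi)=V_\Lambda(\varphi+k)-V_\Lambda(\varphi)+a(\varphi^\Lambda,k_0).
$$
The last term is the Gaussian linear functional associated with $k_0$. The Cameron–Martin formula gives
$$
\log\frac{Z^U(\psi+k)}{Z^U(\psi)}=-\tfrac12a(k_0,k_0)+\log\gamma^U_\Lambda(e^{-D}\mid\psi). \tag{4.3}
$$
It also shows that tilting $\gamma_\Lambda^U(\cdot\mid\psi)$ by $e^{-D}$ gives the law of $\varphi-k$, with $\varphi\sim\gamma^U_\Lambda(\cdot\mid\psi+k)$. Jensen's inequality, in both directions, therefore yields
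$$
-\gamma^U_\Lambda(D\mid\psi)\le\log\gamma^U_\Lambda(e^{-D}\mid\psi)\le-\gamma^U_\Lambda\big(D(\cdot-k)\mid\psi+k\big). \tag{4.4}
$$

Consider the right-hand side, and let $\eta=\eta^\Lambda(\psi)$. Since $A(k-k_0)=0$ in $\Lambda$, Proposition 3.2(b) represents $\gamma_\Lambda^U(\cdot\mid\psi+k)$ as the law of $\eta+X^\Lambda(t)+w(t)$. Here $w-k\in H_0^1(\Lambda)$, and $w$ solves (3.2) with coefficients built from $\eta+X^\Lambda$. At this field, $D(\cdot-k)$ equals
$$
V_\Lambda(\eta+X^\Lambda+w)-V_\Lambda(\eta+X^\Lambda+w-k)+a(w-k,k)+a(X^\Lambda,k_0).
$$
The last term is centred. The other terms involve only the support of $k$.

Use a partition of unity, followed by (2.3), (A.1)–(A.3) and Young's inequality. The other terms are then bounded in absolute value by
$$
\sum_{x\in\partial}C_x\Big(e\big(w;(x+\Lambda_2)\cap\Lambda\big)+e(k;x+\Lambda_2)+\Theta_x\Big),
$$
where, for a fixed large $r$,
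$$
\Theta_x=\Big(1+\sum_{j<2m}\|:\!(\eta+X^\Lambda)^j\!:\|_{\mathcal C^{-s/2}(x+\Lambda_4)}\Big)^r .
$$

Average over $t\in[1,2]$ and apply Lemma 3.1(ii), recalling that $U$ vanishes near $\partial\Lambda$. This bounds the right-hand side of (4.4) as in (4.2), with $N_x=\mathbb E\,\Theta_x$. We have $\mathcal G[N_x]\le C_x$, because $\eta+X^\Lambda$ has law $\mathcal G$ when $\psi$ does.

The left-hand side of (4.4) is treated in the same way, with $w\in H_0^1(\Lambda)$. Subtracting (4.3) for the two choices of $U$ cancels $a(k_0,k_0)$ and proves (4.2).

**Step 2: comparison with Gaussian boundary conditions.** Let $\mu$ be a Gibbs measure, and let $\mu^h$ be its normalized tilt by $e^{-U_h}$. The Gibbs property gives
$$
\mu[e^{-U_h}]=\mu[e^\Phi]=\mu^h[e^{-\Phi}]^{-1}.
$$
Hence
$$
\mu[\Phi]\le\log\mu[e^{-U_h}]\le\mu^h[\Phi].
$$

Apply Corollary 3.3(i) in a larger box to either $\mu$ or $\mu^h$. It represents that measure as the law of $X+v$, with energy bounds near $\partial\Lambda$ that do not depend on $h$.

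Let $\chi$ be a cutoff equal to $1$ near $\partial\Lambda$ and supported within distance $1$ of it. The restriction of $(1-\chi)v$ to $\Lambda$ lies in $H_0^1(\Lambda)$, so $\Phi(X+v)=\Phi(X+\chi v)$. By (4.2),
$$
\big|\log\mu[e^{-U_h}]-\mathcal G[\Phi]\big|\le\sum_{x\in\partial}C_x .
$$
Apply this to $\mu^+$ and $\mu^-$, subtract, and average over $\xi$. $\square$

### 4.2. Sprinkling the potential

**Theorem 4.2.** *Let $\sigma\neq0$. For almost every $\xi$, the Wick square $:\!\psi^2\!:$ has the same law under $\mu_\xi^+$ and $\mu_\xi^-$.*

*Proof.* Fix $h\in C_c^\infty(\Lambda_R)$, with $R$ an integer. For $z\in\{1,\dots,N\}^2$, put $h_z=h(\cdot-2Rz)$. These functions have disjoint supports.

Let $B_\theta$ contain each index independently with probability $\theta$. Write $h_B=\sum_{z\in B}h_z$, and let $\phi(\theta)$ be the mean of $\mathcal F_{h_{B_\theta}}(\xi)$ over $B_\theta$ and $\xi$. Then $\phi(0)=0$, and Proposition 4.1 gives
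$$
|\phi(\theta)|\le C_RN\qquad\text{for all }\theta\in[0,1]. \tag{4.5}
$$

Set
$$
E_z=e^{\xi(h_z)-\|h\|_2^2/2},\qquad M_\theta=\prod_z\big(1+\theta(E_z-1)\big),
$$
and let $M_\theta^z$ be the same product without the factor indexed by $z$. Differentiate in $\theta$, then use (4.1) and the Cameron–Martin formula:
$$
\phi'(\theta)=\sum_z\mathbf E\big[\mathcal F_{h_z}M_\theta^z\big].
$$

The $E_z$ are independent, with mean $1$ and variance $\beta=e^{\|h\|_2^2}-1$. Fix $t>0$. For $\theta\le t/N$,
$$
\|M_\theta\|_2\le e^{t^2\beta/2},\qquad \|M_\theta-M_\theta^z\|_2\le\theta\sqrt\beta\,e^{t^2\beta/2}.
$$
Therefore
$$
|\phi'(\theta)-N^2\mathbf E\mathcal F_h|\le e^{t^2\beta/2}\Big(\Big\|\sum_z(\mathcal F_{h_z}-\mathbf E\mathcal F_h)\Big\|_2+tN\sqrt\beta\,\|\mathcal F_h\|_2\Big).
$$
By translation covariance and the mean ergodic theorem, the right-hand side is $o(N^2)$. Hence
$$
\phi(t/N)=tN\big(\mathbf E\mathcal F_h+o(1)\big).
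$$
Comparing with (4.5) gives $t|\mathbf E\mathcal F_h|\le C_R$. As $t$ is arbitrary, $\mathbf E\mathcal F_h=0$ for every test function $h$.

For any other test function $h'$, (4.1) now gives
$$
\mathbf E\big[\mathcal F_h\,e^{\xi(h')-\|h'\|_2^2/2}\big]=\mathbf E\mathcal F_{h+h'}-\mathbf E\mathcal F_{h'}=0 .
$$
These exponentials span a dense subspace of $L^2$, so $\mathcal F_h=0$ almost surely.

This holds simultaneously for a countable dense set of $h$. By Corollary 3.3(ii), the two Laplace functionals of $u^{\diamond2}$ are finite and continuous, so they agree everywhere. Finally, $:\!\psi^2\!:\ =\rho^{-2}(u^{\diamond2}-\Gamma(x,x))$. $\square$

## 5. Rigidity of the Wick square

The next theorem concerns one fixed environment. It uses neither monotonicity nor translation covariance.

**Theorem 5.1.** *Suppose that $F$ is not even. If $:\!\psi^2\!:$ has the same law under two Gibbs measures $\mu$ and $\mu'$, then $\mu[\langle\psi,f\rangle]=\mu'[\langle\psi,f\rangle]$ for all test functions $f$.*

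### 5.1. Wick-ordered correlation functions

Fix an open ball $B$. All Wick orderings below refer to $G$. The following lemma is a local version of the classical integration by parts representation of correlation functions [GJ].

**Lemma 5.2.** *Let $\mu$ be a Gibbs measure. There are symmetric Hölder functions $K^\mu_n$ on $\overline B{}^n$ such that*
$$
\mu\big[:\!\psi(f_1)\cdots\psi(f_n)\!:\big]=\langle K_n^\mu,f_1\otimes\dots\otimes f_n\rangle,\qquad f_i\in C_c^\infty(B).
$$
*For $x\in B^N$, the series*
$$
\mathcal K^\mu(z;x)=\sum_{n\ge0}\frac1{n!}\Big\langle K^\mu_n,\Big(\sum_iz_i\delta_{x_i}\Big)^{\otimes n}\Big\rangle
$$
*is entire in $z\in\mathbb C^N$. It is bounded on bounded sets of $z$, uniformly in $x$.*

*Proof.* For $k\in H_0^1(\Lambda)$, the Gibbs property and the Cameron–Martin formula give
$$
\mu\big[O(\psi)e^{\psi(Ak)-a(k,k)/2}\big]=\mu\big[O(\psi+k)e^{-V_\Lambda(\psi+k)+V_\Lambda(\psi)}\big]. \tag{5.1}
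$$
Choose a box $\Lambda$ and $\chi\in C_c^\infty(\Lambda)$ equal to $1$ near $\overline B$. For $f\in C_c^\infty(B)$, put
$$
k_f=\chi A^{-1}f,\qquad \ell_f=Ak_f-f=-\operatorname{div}\big(\rho^2(A^{-1}f)\nabla\chi\big)-\rho^2\nabla\chi\cdot\nabla A^{-1}f .
$$
Then $a(k_f,k_f)=\langle f,A^{-1}f\rangle+\langle k_f,\ell_f\rangle$. Taking $k=k_f$ and $O=e^{-\psi(\ell_f)}$ in (5.1), we obtain
$$
\mu[:\!e^{\psi(f)}\!:]=\mu[e^{-\mathcal U_f}],\qquad \mathcal U_f=\psi(\ell_f)+\tfrac12\langle k_f,\ell_f\rangle+V_\Lambda(\psi+k_f)-V_\Lambda(\psi). \tag{5.2}
$$
By (2.3), $\mathcal U_f$ is a constant plus a perturbation, and it is polynomial in $f$. We check that its coefficients make sense for point masses.

By Proposition 2.1(iii), the functions $k_x=\chi G(\cdot,x)$ are bounded in $W^{1,3/2}$. They depend on $x\in\overline B$ in a Hölder way in every $L^r$, $r<\infty$. Their finite products are bounded in $W^{1,1}$ and in every such $L^r$. By interpolation (Appendix A), each $p_jk_{x_1}\cdots k_{x_i}$ is a Hölder function of $(x_1,\dots,x_i)$ with values in $\mathfrak B$.

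Near the support of $\nabla\chi$, both $G(\cdot,x)$ and $G(\cdot,x)-G(\cdot,x')$ solve $Av=0$. The interior $C^{1,\alpha}$ estimate [GT, Section 8.11] and (2.1) show that $\ell_x\in\mathcal C^{-\kappa}$ and $\langle k_x,\ell_{x'}\rangle$ are Hölder in the points.

Thus $\mathcal U_f$ is defined for $f=\sum z_i\delta_{x_i}$. By Corollary 3.3(ii), the function $z\mapsto\mu[e^{-\mathcal U_f}]$ is entire, and bounded on bounded sets uniformly in $x$.

Define $K_n^\mu(x_1,\dots,x_n)$ as the coefficient of $z_1\cdots z_n$ in this function. It is a finite sum of expectations of products of constants and perturbations. It is therefore Hölder, by the moment bound in Corollary 3.3(ii). Differentiating (5.2) and using multilinearity gives the stated identities. $\square$

### 5.2. Proof of Theorem 5.1

Put $\nu=\mu-\mu'$, $K_n=K_n^\mu-K_n^{\mu'}$ and $\mathcal K=\mathcal K^\mu-\mathcal K^{\mu'}$. We must show that $K_1=0$.

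For distinct points $x_1,\dots,x_N\in B$, define $T$ by
$$
\sum_{n\in\mathbb N^N}T(n;x)\prod_i\frac{z_i^{n_i}}{n_i!}=\exp\Big(\sum_{i<j}z_iz_jG(x_i,x_j)\Big)\mathcal K(z;x). \tag{5.3}
$$
Off the diagonals, $T(n;x)$ is the correlation function of the fields $:\!\psi^{n_i}\!:(x_i)$ under $\nu$.

To see this, apply Wick's formula to mollified fields. The smeared Wick powers converge almost surely, by local absolute continuity. Their even moments under $\mu$ and $\mu'$ are uniformly bounded, because the correlation functions of Lemma 5.2 are bounded and products of logarithms are locally integrable. We may therefore remove the mollification.

**Step 1: $T(n;x)=0$ whenever all $n_i$ are even.** If all $n_i\in\{0,2\}$, this is the hypothesis. We use induction on $\sum_i(n_i-2)_+$, for all $N$ at once.

Let $l\ge2$ be even, and let $y\to x$ while the other points $x'$ stay fixed. By (5.3) and Hölder continuity,
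$$
\begin{aligned}
T(l,2,n';x,y,x')={}&T(l+2,n';x,x')+2l\,G(x,y)\,T(l,n';x,x')\\
&+l(l-1)\,G(x,y)^2\,T(l-2,n';x,x')+o(1).
\end{aligned}
$$
The error is $O(|x-y|^\alpha\log^2|x-y|)$ for some $\alpha>0$. The left-hand side and the two terms containing $G$ vanish by induction. Hence $T(l+2,n';x,x')=0$.

**Step 2: even correlation functions are flat on the diagonal.** Fix $x_0\in B$. Write $O(r^\infty)$ for a quantity that is $O(r^J)$ for every $J$. We claim that
$$
\sup_{x\in B(x_0,r)^N}|K_N(x)|=O(r^\infty)\qquad\text{for every even }N. \tag{5.4}
$$
By continuity, it suffices to consider distinct points.

Replace $z$ by $\epsilon z=(\epsilon_iz_i)_i$ in (5.3), and sum over $\epsilon\in\{\pm1\}^N$. The sum vanishes by Step 1. Isolating the two constant sign vectors gives
$$
\mathcal K(z;x)+\mathcal K(-z;x)=-\sum_{\epsilon\text{ nonconstant}}\exp\Big(-2\sum_{\substack{i<j\\ \epsilon_i\ne\epsilon_j}}z_iz_jG(x_i,x_j)\Big)\mathcal K(\epsilon z;x). \tag{5.5}
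$$
For small $r$, (2.1) gives $G(x_i,x_j)\ge c\log(1/r)$ for all pairs, with $c>0$.

Fix $\omega\in[1,2]^N$, and consider the entire function
$$
g(\lambda)=\mathcal K(\lambda\omega;x)+\mathcal K(-\lambda\omega;x).
$$
Let $R\ge2$. Lemma 5.2 gives $|g|\le C_R$ on the circle $|\lambda|=R$. On the arc $|\arg\lambda|\le\pi/6$ of that circle, $\operatorname{Re}\lambda^2\ge R^2/2$. There, (5.5) improves the bound to
$$
|g(\lambda)|\le C_Rr^{cR^2}.
$$
Seen from any point of the closed unit disc, this arc has harmonic measure at least $1/18$. Since $\log|g|$ is subharmonic,
$$
\sup_{|\lambda|\le1}|g(\lambda)|\le C_Rr^{cR^2/18}.
$$
As $R$ is arbitrary, this is $O(r^\infty)$, uniformly in $x$ and $\omega$.

By Cauchy's formula, the coefficient of $\lambda^N$ in $g$ is also $O(r^\infty)$. It is a polynomial of degree $N$ in $\omega$, and the bound holds on all of $[1,2]^N$. Each of its coefficients is therefore $O(r^\infty)$. The coefficient of $\omega_1\cdots\omega_N$ is $2K_N(x)$, which proves (5.4).

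**Step 3: the odd part of the interaction.** Let $d$ be as in (2.4). Take $\chi\ge0$ smooth, of integral one and supported in $\{1/2<|x|<1\}$, and put $\chi_r(x)=r^{-2}\chi((x-x_0)/r)$.

Use (5.1) with $k=t\chi_r$ and $O=\ :\!\psi_\varepsilon(x_0)^d\!:$, where $\varepsilon\ll r$, and differentiate at $t=0$. The observable $O$ is unchanged by this shift. Also, $\psi_\varepsilon(x_0)$ and $\psi(A\chi_r)$ are uncorrelated under $\mathcal G$. Letting $\varepsilon\to0$, we obtain the Dyson–Schwinger equation
$$
\big\langle K_{d+1}(\cdot,x_0,\dots,x_0),A\chi_r\big\rangle=-\sum_{k=1}^{2m}k\int\chi_r(x)p_k(x)\,T(k-1,d;x,x_0)\,dx. \tag{5.6}
$$

The left-hand side is $O(r^\infty)$. Indeed, $d+1$ is even and $K_{d+1}$ is $\alpha$-Hölder for some $\alpha>0$. By (5.4) and interpolation, the $\mathcal C^{\alpha/2}$ norm of $K_{d+1}(\cdot,x_0,\dots,x_0)$ on $B(x_0,2r)$ is $O(r^\infty)$. On the other hand, Proposition 2.1(i) bounds $\|A\chi_r\|_{\mathcal C^{-\alpha/4}}$ by a fixed power of $1/r$.

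For the right-hand side, (5.3) gives
$$
T(k-1,d;x,x_0)=\sum_jj!\binom{k-1}j\binom djG(x,x_0)^jK_{k-1+d-2j}(x,\dots,x,x_0,\dots,x_0),
$$
with $k-1-j$ copies of $x$. On the support of $\chi_r$,
$$
G(x,x_0)=(1+o(1))L_r,\qquad L_r=\frac{\log(1/r)}{2\pi\rho(x_0)^2}.
$$

If $k$ is even, only even correlation functions occur, and the contribution is $O(r^\infty)$. If $k$ is odd, only $k\le d$ contributes, by (2.4). Among these terms, the highest power of $G$ occurs exactly once, at $k=d$ and $j=d-1$. Dividing (5.6) by $L_r^{d-1}$ and letting $r\to0$ leaves
$$
d\cdot d!\;a_d\,\rho(x_0)^d\,K_1(x_0)=0 .
$$
Hence $K_1(x_0)=0$. Since $B$ and $x_0$ were arbitrary, the theorem follows. $\square$

### 5.3. Proof of the main results

By Theorems 4.2 and 5.1, for almost every $\xi$ the states $\mu_\xi^\pm$ have the same one-point function. Thus $S^+(t,f)$ and $S^-(t,f)$ have the same finite mean given $\xi$. Since they are ordered, for each $t$ we have almost surely
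$$
S^+(t,f)=S^-(t,f)\qquad\text{for all }f\in\mathcal T. \tag{5.7}
$$
Set $\mu_\xi=\mu_\xi^+=\mu_\xi^-$.

*Proof of Theorem 1.1.* Let $\mu_n$ be Gibbs in $\Lambda_n$. Proposition 3.2 realizes it as the law of a field $\Psi(n)$ satisfying
$$
S_n^-(n,f)\le\langle\Psi(n),f\rangle\le S_n^+(n,f).
$$
By stationarity and (5.7), the finite-dimensional laws of $\mu_n$ converge to those of $\mu_\xi$. By Lemma 3.4, convergence holds on all bounded local observables. Taking a constant sequence proves uniqueness.

Suppose the uniform statement failed. Along a subsequence, there would be $\eta^{\Lambda_n}$-measurable events $E_n$ of positive $\mathcal G$-measure on which $\gamma_{\Lambda_n}(O\mid\cdot)-\mu_\xi[O]$ has a fixed sign and stays away from zero. The measures
$$
\int\gamma_{\Lambda_n}(\cdot\mid\psi)\,\mathcal G(d\psi\mid E_n)
$$
are Gibbs in $\Lambda_n$, and they would contradict the convergence just proved. $\square$

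*Proof of Theorem 1.2.* Proposition 3.2 supplies solutions on $(-n,\infty)\times\Lambda_n$. Their remainders have uniformly bounded local energies, by Lemma 3.1(i). The Aubin–Lions lemma gives a subsequence converging in $L^2_{\rm loc}$. By (A.1) and interpolation, the limit defines a solution $\psi^*$ on $\mathbb R\times\mathbb R^2$.

Every such solution satisfies $S^-(t,f)\le\langle\psi^*(t),f\rangle\le S^+(t,f)$. Applying (5.7) at rational times and using continuity proves uniqueness. Stationarity, adaptedness and the marginal law are inherited from $S^+$.

Now let $\psi_n$ be any solutions on $(t-n,t]\times\Lambda_n$. The differences $\psi_n(t)-\psi^*(t)$ are bounded in $L^2_{\rm loc}$ by Lemma 3.1(i), and converge weakly to zero by (5.7). Multiplication by $\rho$ and the compact embedding $L^2(D)\subset H^{-\delta}(D)$ give (1.2).

The law of the supremum in (1.2) does not depend on $t$. Taking $n=\lfloor t\rfloor$ proves the last assertion. $\square$

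*Proof of Corollary 1.3.* The estimates in the proof of Lemma 3.4 are uniform for polynomials near $F$. Hence the local densities of $\mu_n$ are uniformly integrable. By Lemma 2.2 and dominated convergence,
$$
\gamma_\Lambda^{F_n}(O\mid\psi)\to\gamma^F_\Lambda(O\mid\psi)\qquad\text{for }\mathcal G\text{-almost every }\psi .
$$
Every subsequential limit of $\mu_n$ is therefore a Gibbs measure for $F$, and so equals $\mu_\xi$. $\square$

## 6. The Anderson Hamiltonian on the plane

### 6.1. Construction of the form

We use the exponential transform of Hairer and Labbé [HL], at the level of quadratic forms as in [MvZ].

*Proof of Proposition 2.1(i), (ii) and (iv).* Let $G_0$ be radial, compactly supported, smooth away from $0$, and equal to $-\frac1{2\pi}\log|x|$ near $0$. Then $-\Delta G_0=\delta_0-R_0$ with $R_0\in C_c^\infty$. Put
$$
W=-\sigma G_0*\xi,\qquad \rho=e^W,\qquad C_\varepsilon=\mathbf E|\nabla W_\varepsilon|^2 .
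$$
By [HL], $W_\varepsilon\to W$ locally in $\mathcal C^\alpha$ for every $\alpha<1$, and $|\nabla W_\varepsilon|^2-C_\varepsilon$ converges in $\mathcal C^{0-}$. Both convergences hold with all moments. By Fernique's theorem, the local norms of $\rho^{\pm1}$ also have all moments.

For $u=e^{W_\varepsilon}v$, integration by parts gives
$$
\int|\nabla u|^2+(\sigma\xi_\varepsilon+C_\varepsilon)u^2=\int e^{2W_\varepsilon}\big(|\nabla v|^2+Z_\varepsilon v^2\big),
$$
where
$$
Z_\varepsilon=\sigma R_0*\xi_\varepsilon-|\nabla W_\varepsilon|^2+C_\varepsilon .
$$
Let $Z=\lim Z_\varepsilon$. The limit $\int\rho^2|\nabla v|^2+\langle\rho^2Z,v^2\rangle$ defines the form of $\mathcal H$ at $\rho v$. Property (iv) holds for each $\varepsilon$ and passes to the limit.

Now set
$$
b=\nabla G_0*(\rho^2Z),\qquad c=\rho^2+2|b|^2\rho^{-2},\qquad q=\rho^{-2}\big(c-R_0*(\rho^2Z)\big).
$$
Convolution with $\nabla G_0$ gains one derivative, which gives (i). The identity
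$$
\rho^2Z=-\operatorname{div}b+R_0*(\rho^2Z)
$$
gives the formula in (ii). Coercivity follows from $2|v\,b\cdot\nabla v|\le\frac12\rho^2|\nabla v|^2+2|b|^2\rho^{-2}v^2$. $\square$

### 6.2. Green's function and the linear fields

*Proof of Proposition 2.1(iii).* Let $E_y=\rho(y)^{-2}G_0(\cdot-y)$. Then
$$
AE_y=\delta_y+\operatorname{div}P_y+f_y,
$$
where
$$
P_y=-(\rho^2-\rho(y)^2)\nabla E_y-bE_y,\qquad f_y=b\cdot\nabla E_y+cE_y-R_0(\cdot-y).
$$
These functions are compactly supported, with tame norms in $L^3$ and $L^{3/2}$ respectively. By Lax–Milgram, the equation $Ar_y=-\operatorname{div}P_y-f_y$ has a solution with tame $a$-norm, and $G(\cdot,y)=E_y+r_y$.

Rescale the equation on balls whose inverse radius is a sufficiently large tame constant. The ellipticity ratio is then at most $2$, and the lower-order coefficients are at most $1$. The De Giorgi–Nash estimate [GT, Theorem 8.24] bounds a Hölder norm of $r_y$ by its $L^2$ norm and the above norms of the data. The exponent is universal and the constant is tame.

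Decrease this exponent below $1/2$. Then $(\rho(\cdot)/\rho(y)-1)G_0(\cdot-y)$ has the same regularity. Hence $\Gamma$ is Hölder in its first variable, locally uniformly in the second. Symmetry gives joint regularity.

The $W^{1,3/2}$ bound follows from the decomposition $E_y+r_y$. $\square$

**Lemma 6.1.** *The process $X$ is continuous in $\mathcal C^{0-}$. Inside a box $\Lambda$:*

*(i) $\eta^\Lambda$ is $\mathcal G$-almost surely an $H^1_{\rm loc}$ solution of $A\eta=0$.*

*(ii) $X-X^\Lambda$ is almost surely locally in $L^r_tH^1$ for all $r<\infty$, and solves $\rho^2\partial_tw+Aw=0$.*

*Proof.* The spectral theorem gives
$$
\mathbb E\langle X(t)-X(t'),f\rangle^2\le2|t-t'|\,\|f/\rho\|_2^2 .
$$
Interpolation with the fixed-time bounds, followed by Kolmogorov's criterion, proves continuity.

The Cameron–Martin space of $\eta^\Lambda$ consists of functions that are $A$-harmonic in $\Lambda$. By local boundedness of weak solutions, evaluation at $x\in\Lambda$ is bounded on this space, locally uniformly in $x$. For an orthonormal basis $(v_i)$, the sum $\sum_iv_i(x)^2$ is thus locally bounded. Caccioppoli's inequality gives $\sum_i\|v_i\|_{H^1(D)}^2<\infty$ for $D\Subset\Lambda$. This proves (i).

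For $f\in L^2(\rho^2dx)$, consider
$$
w_f(t)=e^{-t\mathbf A}f-e^{-t\mathbf A_\Lambda}(\mathbf 1_\Lambda f),
$$
where $\mathbf A_\Lambda$ is the Dirichlet operator. Extended by zero to negative times, $w_f$ is a weak solution of the homogeneous equation in $\mathbb R\times\Lambda$. Parabolic local boundedness [LSU, Chapter III] gives
$$
|w_f(t,x)|\le C_De^{-t}\|f\|,\qquad x\in D\Subset\Lambda .
$$
For an orthonormal basis $(f_i)$, the same summation and Caccioppoli's inequality yield
$$
\sum_i\int_0^\infty\|w_{f_i}(t)\|^2_{H^1(D)}\,dt<\infty .
$$
By (3.1), $X-X^\Lambda$ is therefore a stationary Gaussian process in $H^1(D)$. Stochastic Fubini gives the equation. $\square$

## Appendix A. Analytic toolbox

**Pairings.** Write $\|f\|_{BV}=\|f\|_{L^1}+|\nabla f|(\mathbb R^2)$. The Littlewood–Paley blocks of $f$ satisfy $\|\Delta_jf\|_{L^1}\le C\min(\|f\|_{L^1},2^{-j}\|f\|_{BV})$. Summing gives
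$$
|\langle Y,f\rangle|\le C\|Y\|_{\mathcal C^{-\kappa}}\|f\|_{L^1}^{1-\kappa}\|f\|_{BV}^\kappa. \tag{A.1}
$$
On a rectangle $D$, the Sobolev and trace inequalities give
$$
\|\mathbf 1_Dv_1\cdots v_j\|_{BV}\le C\|v_1\cdots v_j\|_{W^{1,1}(D)}\le C\prod_i\|v_i\|_{H^1(D)}. \tag{A.2}
$$

**Products.** The Besov product rule gives $\mathfrak B\cdot\mathcal C^{-s/2}\subset B^{-s/2}_{p,\infty}$. Since $s/2+2/p\le\kappa$, it follows that
$$
\|gY\|_{\mathcal C^{-\kappa}}\le C\|g\|_{\mathfrak B}\|Y\|_{\mathcal C^{-s/2}}. \tag{A.3}
$$
Because $s<\alpha_0$, multiplication by a $\mathcal C^{\alpha_0}$ function preserves $\mathfrak B$. Because $s<1/p$, interpolating the translation bounds in $L^1$ and $L^r$ gives
$$
\|g\|_{\mathfrak B}\le C\|g\|_{BV}^\theta\|g\|_{L^r}^{1-\theta}
$$
for a large finite $r$ and some $\theta\in(s,1/p)$.

Finite products of $H^1_{\rm loc}$ functions belong locally to $B^\alpha_{r,\infty}$ for all finite $r\ge2$ and all $\alpha<2/r$. Taking $r$ large in the same product rule shows that they act continuously on $\mathcal C^{0-}$. This allows passage to the limit in the binomial formula for Hermite polynomials, and proves (2.3).

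**Space-time estimates.** Let $1\le j\le2m-1$. Suppose that $v_1,\dots,v_j$ satisfy $\int e(v_i(t);D)\,dt\le E$ on a cylinder $Q$, with $E\ge1$. Then
$$
\int|\langle Y,\mathbf 1_D\chi v_1\cdots v_j\rangle|\,dt\le C\|\chi\|_{L^\infty_tC^1}\|Y\|_{L^{4m}_t\mathcal C^{-\kappa}}E^{1-\frac1{4m}}. \tag{A.4}
$$
This follows from (A.1), (A.2) and Hölder's inequality in time, since
$$
\frac{j(1-\kappa)}{2m}+\frac{j\kappa}2\le1-\frac1{4m}.
$$
In particular, for a solution of (3.2), $\rho^2\partial_tv$ lies locally in the dual of $L^2_tH_0^1\cap L^{2m}_{t,x}$. Regularization in time then justifies the chain rules used in Lemma 3.1, including those for positive parts.

**Iteration.** Let $f:[0,1]\to[0,\infty)$ be bounded, and suppose that
$$
f(\theta)\le\tfrac12f(\theta')+A_1(\theta'-\theta)^{-r}+A_2\qquad\text{for all }\theta<\theta'.
$$
Then
$$
f(0)\le C_r(A_1+A_2). \tag{A.5}
$$
To see this, iterate along $\theta_n=1-\tau^n$, with $\tau\in(0,1)$ chosen so that $\tau^{-r}<2$.
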